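\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{{\mathbb R}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Xbar}{{\overline{X}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Counting negative curves of small genus]{Counting negative curves of small genus by the rank of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth geometrically irreducible projective surface over any field, with Picard number $\rho(X)$ and first Betti number $b_1(X)$. Chinburg and Stover bounded the number of negative curves on $X$ of geometric genus less than $b_1(X)/4$ by an exponential function of $\rho(X)$. We give a short proof of their theorem, with the stronger bound $576\,(3/2)^{\rho(X)}$. The geometric input is the Hodge index theorem, applied to the pullback of an ample class from a quotient of the Albanese variety. The count is obtained by estimating the rank of one matrix in two ways.
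\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $X$ is a smooth geometrically irreducible projective surface over a field $k$. A curve on $X$ is an integral closed subscheme of dimension one, and a curve $C$ is negative if $C^2<0$. In their work on bounded negativity, the authors of \cite{Bauer} raised the following problem.

\begin{Question}
For which $g$ can the set of negative curves of genus $g$ on $X$ be infinite?
\end{Question}

\noindent
Over $\mathbb{C}$, every $g$ occurs for a suitable surface \cite[Thm.\ 4.3]{Bauer}. On the other hand, no $g$ occurs when $X$ is a complex surface of general type with $c_1(X)^2>c_2(X)$, by a theorem of Bogomolov \cite{Bogomolov}. For complex surfaces of general type and irregularity $q\ge2$, Mendes Lopes and Pardini \cite[Cor.\ 1.3]{MLP} showed that the curves of geometric genus less than $q$ lie in finitely many cohomology classes, so that only finitely many of them are negative.

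Chinburg and Stover \cite{CS} found a finiteness theorem that holds for all surfaces in all characteristics. Let $\rho(X)$ be the rank of the N\'eron--Severi group $\NS(X)$, let $b_1(X)$ be the first \'etale Betti number, and let $\tau(X)$ be the number of negative curves $C$ on $X$ with geometric genus $g(C)<b_1(X)/4$. Their main result \cite[Thm.\ 1.2]{CS} says that $\tau(X)\le c_1e^{c_2\rho(X)}$ for effective constants $c_1$ and $c_2$, and that $\tau(X)\le2^{\,0.902\,\rho(X)}$ once $\rho(X)$ is large. The purpose of this note is to give a simpler proof. It yields the following statement, which contains both of these assertions.

\begin{thm}
\label{thm:main}
For every smooth geometrically irreducible projective surface $X$ over a field, $\tau(X)$ is finite and
\[
\tau(X)<576\,(3/2)^{\rho(X)}.
\]
In particular, $\tau(X)\le2^{\,0.9\,\rho(X)}$ whenever $\rho(X)\ge34$.
\end{thm}

The strict inequality on the genus cannot be relaxed in positive characteristic, as the graphs of the powers of Frobenius on the square of a curve show \cite[Ex.\ 1.3]{CS}.

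The proof in \cite{CS} has two parts. The first shows that no divisor supported on two of the curves has positive self-intersection. It uses an \'etale Lefschetz theorem, specialization to a finite field, and the weights of Frobenius. The second regards the classes of the curves as a \emph{hyperbolic code}. It passes to a spherical code by means of the upper half-space model and an extremal problem for triangles, and then invokes the bound of Kabatiansky and Levenshtein \cite{KL}. Xiong \cite{Xiong} gave another approach to an exponential bound in the second part, using an extension of the Klein model of hyperbolic space.

We keep the division into two parts from \cite{CS}, but prove each part differently. For the first, we contract both curves by mapping $X$ to a quotient of its Albanese variety. This is a known device: for a single curve on a complex surface it appears in \cite[\S 1]{MLP}. For the second, we scale the classes of the curves to have square $-1$. Their pairwise products then lie in $[0,1]$, and this alone bounds their number. The method is the one Alon \cite{Alon} uses for perturbed identity matrices, in which a polynomial is applied to each entry of a matrix and the rank of the result is estimated using traces. We take the polynomial to be a Chebyshev polynomial, the customary choice for separating a point from an interval. The contribution of this note is the observation that Alon's method applies directly to the intersection matrix, so that neither hyperbolic geometry nor any result on spherical codes is needed.

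\medskip

\noindent
The note is organized as follows. In \S \ref{s:reduction} we state the two parts precisely and deduce Theorem \ref{thm:main}. The counting statement is proved in \S \ref{s:upper} and the geometric one in \S \ref{s:albanese}. No result of \cite{CS} is used in the proofs.

\section{Negative curves, intersection matrices, and Theorem \ref{thm:main}}
\label{s:reduction}

Fix an algebraic closure $\kbar$ of $k$ and write $\Xbar=X_{\kbar}$. Then $b_1(X)$ is the dimension of $H^1_{\textrm{\'et}}(\Xbar,\mQ_\ell)$ for any prime $\ell\ne\mathrm{char}(k)$. Intersection numbers on $X$ do not change on passing to $\Xbar$.

\begin{dfn}
The \emph{geometric genus} $g(C)$ of a curve $C$ on $X$ is the sum of the genera of the components of the normalization $\widetilde C$ of $(C_{\kbar})_{\mathrm{red}}$.
\end{dfn}

In \cite{CS} the genus is taken to be the dimension $h^1(C^\sharp,\mathcal O)$ of the Jacobian of the normalization $C^\sharp$ of $C$. This equals $g(C)$ when $k$ is perfect. It is never smaller than $g(C)$, since $H^1(C^\sharp_{\kbar},\mathcal O)$ surjects onto $H^1(\widetilde C,\mathcal O)$. So every curve counted in \cite{CS} is counted here.

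The following two results will be proved in \S \ref{s:albanese} and \S \ref{s:upper}, respectively.

\begin{thm}
\label{thm:pair}
Let $C_1$ and $C_2$ be curves on $X$ with $g(C_1)+g(C_2)<b_1(X)/2$. Then $(x_1C_1+x_2C_2)^2\le0$ for all $x_1,x_2\in\mR$.
\end{thm}

\begin{thm}
\label{thm:count}
Let $I$ be a symmetric bilinear form on a real vector space $V$ of dimension $n$. Suppose that $w_1,\ldots,w_N\in V$ satisfy
\begin{equation}
\label{eq:code}
I(w_i,w_i)=-1\qquad\text{and}\qquad 0\le I(w_i,w_j)\le1\quad\text{for } i\ne j.
\end{equation}
Then $N<576\,(3/2)^n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ be the intersection pairing on $V=\mR\otimes_{\mZ}\NS(X)$, a space of dimension $\rho(X)$. Given finitely many distinct negative curves $C_1,\ldots,C_N$ of geometric genus less than $b_1(X)/4$, put
\[
w_i=[C_i]\Big/\sqrt{-C_i^2}.
\]
Then $I(w_i,w_i)=-1$. For $i\ne j$ we have $I(w_i,w_j)\ge0$ because the curves are distinct, while Theorem \ref{thm:pair} gives
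\[
0\ge I(w_i+w_j,w_i+w_j)=2I(w_i,w_j)-2.
\]
Thus \eqref{eq:code} holds, and $N<576\,(3/2)^{\rho(X)}$ by Theorem \ref{thm:count}. This proves the first assertion. The second follows because $576<2^{10}$ and $3/2<2^{\,0.6}$, and because $10+0.6\rho\le0.9\rho$ for $\rho\ge34$.
\end{proof}

\section{The upper bound on $N$}
\label{s:upper}

Recall that the Chebyshev polynomial $T_d$ is the real polynomial of degree $d$ with
\[
T_d\Big(\frac{z+z^{-1}}2\Big)=\frac{z^d+z^{-d}}2\qquad\text{for all } z\in\mathbb C^*.
\]
Set $\alpha=3+2\sqrt2$, so that $\alpha+\alpha^{-1}=6$. Taking $|z|=1$ and then $z=\alpha$ shows that $|T_d|\le1$ on $[-1,1]$ and that $T_d(3)>\alpha^d/2$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
We may assume $N\ge1$. Let $d$ be the positive integer with
\begin{equation}
\label{eq:degree}
2\sqrt N\le\alpha^d<2\alpha\sqrt N,
\end{equation}
and let $r$ be the rank of the real symmetric $N\times N$ matrix $M$ with entries
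\[
M_{ij}=T_d\big(1-2I(w_i,w_j)\big).
\]

By \eqref{eq:code}, the entries off the diagonal lie in $[-1,1]$, and those on the diagonal all equal $t=T_d(3)>\sqrt N$. The Cauchy--Schwarz inequality for the $r$ nonzero eigenvalues of $M$ gives
\[
N^2t^2=(\tr M)^2\le r\tr(M^2)=r\sum_{i,j}M_{ij}^2\le r\,(Nt^2+N^2)\le2rNt^2.
\]
Hence
\begin{equation}
\label{eq:lower}
N\le2r.
\end{equation}

On the other hand, the $j$th column of $M$ lists the values at $w_1,\ldots,w_N$ of the function $x\mapsto T_d(1-2I(x,w_j))$, which is a polynomial of degree at most $d$ on $V$. So $r$ is at most the number of monomials of degree at most $d$ in $n$ variables. Each of these contributes at least $1$ to the sum in
\begin{equation}
\label{eq:upper}
r\le\sum_{e_1,\ldots,e_n\ge0}\alpha^{\,d-e_1-\cdots-e_n}=\alpha^d\,(1-\alpha^{-1})^{-n}.
\end{equation}

Together, \eqref{eq:degree}, \eqref{eq:lower} and \eqref{eq:upper} give $\sqrt N<4\alpha\,(1-\alpha^{-1})^{-n}$. Since $(1-\alpha^{-1})^2=4/\alpha$ and $\alpha<6$, squaring yields
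\[
N<16\alpha^2\,(\alpha/4)^n<576\,(3/2)^n.\qedhere
\]
\end{proof}

\begin{rem}
The constants were chosen for ease of calculation. Using $13$ in place of $\alpha$ in \eqref{eq:upper} gives $r\le13^d(13/12)^n$. With $\theta=\log13/\log\alpha=1.45508\ldots$, it then follows from \eqref{eq:degree} and \eqref{eq:lower} that
\[
N^{1-\theta/2}\le2(2\alpha)^\theta\,(13/12)^n.
\]
As $\log_2(13/12)/(1-\theta/2)=0.4238\ldots$, we get $\tau(X)\le2^{\,0.424\,\rho(X)}$ for all sufficiently large $\rho(X)$.
\end{rem}

\begin{rem}
After rescaling its vectors, a hyperbolic code of angle at least $\pi/2$ in the sense of \cite{CS} satisfies \eqref{eq:code}. Theorem \ref{thm:count} therefore bounds the hyperbolic kissing numbers of \cite{CS} as well. Since these grow exponentially with the dimension \cite[Thm.\ 1.5]{CS}, no subexponential bound is possible in Theorem \ref{thm:count}.
\end{rem}

\section{The proof of Theorem \ref{thm:pair}}
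\label{s:albanese}

We use three classical facts, each valid over $\kbar$ in any characteristic.
\begin{enumerate}
\item[(i)] The Albanese variety $A$ of $\Xbar$ has dimension $b_1(X)/2$, and the image of an Albanese morphism $a:\Xbar\to A$ lies in no translate of a proper abelian subvariety \cite[Ch.\ 5]{Badescu}.
\item[(ii)] Up to translation, a morphism from a smooth connected projective curve to an abelian variety factors through a homomorphism from the Jacobian of the curve \cite[Prop.\ 6.1]{Milne}.
\item[(iii)] (Hodge index theorem.) Let $\Num(\Xbar)$ be the group of divisors modulo numerical equivalence. If $D\in\mR\otimes_{\mZ}\Num(\Xbar)$ has $D^2>0$, then the intersection pairing is negative definite on $D^\perp$ \cite[Thm.\ V.1.9 and Rem.\ V.1.9.1]{Hartshorne}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Let $\Gamma_1,\ldots,\Gamma_s$ be the reduced irreducible components of $(C_1)_{\kbar}$ and $(C_2)_{\kbar}$. By (ii), applied to the normalization of $\Gamma_i$, the image $a(\Gamma_i)$ lies in a translate of an abelian subvariety $B_i\subset A$ of dimension at most $g(\Gamma_i)$. Then $B=B_1+\cdots+B_s$ satisfies
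\[
\dim B\le g(C_1)+g(C_2)<b_1(X)/2=\dim A.
\]
The composite $f:\Xbar\to A\to A/B$ is constant on each $\Gamma_i$, but by (i) it is not constant on $\Xbar$.

Embed $A/B$ in a projective space and put $L=f^*\mathcal O(1)$. Since $L$ is generated by its global sections, $L^2\ge0$. A hyperplane that meets $f(\Xbar)$ without containing it pulls back to a nonzero effective divisor in $|L|$, so $L$ is not numerically trivial. Finally, $L\cdot\Gamma_i=0$ for every $i$, so $L$ is orthogonal to $D=x_1C_1+x_2C_2$. By (iii), these three properties of $L$ rule out $D^2>0$.
\end{proof}

\end{document}
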